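\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\pf}{{\bf Proof:} }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\pqed}{\hspace*{\fill}//}

\begin{document}

\begin{center}
{\LARGE\bf The vanishing moment method for the Monge--Amp\`ere equation in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
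\end{center}
\vspace{5mm}

\begin{quote}
{\bf Abstract:}
The vanishing moment method of Feng and Neilan replaces $\det D^2u=f$ by $-\eps\Delta^2u+\det D^2u=f$ and adds one of three boundary conditions. Its convergence was known for radial data. We prove convergence to classical solutions on smooth domains in every dimension. Under the Neumann condition this holds for all small $\eps$, and also for general fully nonlinear elliptic equations. Under the two second order conditions it holds, with exact rates, outside a set of boundary values of measure at most $\eps^K$, where $K$ is arbitrary. An explicit inequality guarantees that this set is empty. From dimension three on, the boundary layer can have unbounded Morse index.
\end{quote}

\section{Introduction}

Let $\Omega\subset\subset\R^n$, $n\geq2$, be a domain with smooth boundary and outer unit normal $\nu$, and let $g\in C^\infty(\partial\Omega)$. The vanishing moment method of Feng and Neilan \cite{FN09a} approximates a fully nonlinear elliptic problem
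\begin{equation}\label{limit}
F(D^2U,\nabla U,U,x)=f\ \text{ in }\Omega,\qquad U=g\ \text{ on }\partial\Omega
\end{equation}
by the fourth order problem
\begin{equation}\label{vmm}
-\eps\Delta^2u+F(D^2u,\nabla u,u,x)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.
\end{equation}
A second boundary condition is needed, and they propose each of
\begin{equation}\label{three}
\partial_\nu\Delta u=\eps,\qquad \Delta u=\eps,\qquad D^2u\,\nu\cdot\nu=\eps\qquad\text{on }\partial\Omega.
\end{equation}
The value on the right is a convention: \cite{FN11} uses $\eps$ and \cite{FN09a} uses $\eps^2$. The main example is the Monge--Amp\`ere equation
\begin{equation}\label{ma}
\det D^2U=f\ \text{ in }\Omega,\qquad U=g\ \text{ on }\partial\Omega,\qquad U\text{ convex}.
\end{equation}
Problem \eqref{vmm} has no comparison principle, so the stability theory of viscosity solutions does not answer the basic question:
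\[
\text{Does \eqref{vmm} have solutions which tend to $U$ as $\eps\to0$?}
\]
Many finite element methods for \eqref{ma} in two and three dimensions rest on a positive answer, see e.g. \cite{FN09b}, \cite{FN11}, \cite{Ne10} and, more recently, \cite{CHP26}, \cite{CGZ26}. Feng and Neilan proved convergence for radially symmetric data in \cite[Chapter 3]{FN11} and \cite{FN14}, where the problem becomes an ordinary differential equation. Linear equations in non-divergence form were treated by Feng, Lewis and Schnake \cite{FLS19}. More general results for \eqref{ma} were announced in \cite{FN09a}, but we know of no published proof, and the recent paper \cite{CGZ26} still cites convergence only in the radial case.

We answer the question for classical solutions, without symmetry and in every dimension. We write $\|\cdot\|_{k,\beta}$ for the norm of $C^{k,\beta}$ and $\|\cdot\|_k$ for that of $C^k$. The first theorem concerns the first condition in \eqref{three}.

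\begin{theorem}\label{thm.neumann}
Let $0<\beta<\alpha\leq1$ and let $U\in C^{2,\alpha}(\Ob)$ solve \eqref{limit}, with $F$ smooth near the set $\{(D^2U(x),\nabla U(x),U(x),x):x\in\Ob\}$. Assume that the linearization $L$ of $F$ at $U$ has positive definite leading coefficients on $\Ob$, and that its Dirichlet problem has trivial kernel. Then there are $\eps_0,\delta,C>0$ such that for $0<\eps\leq\eps_0$ problem \eqref{vmm} with $\partial_\nu\Delta u=\eps$ has exactly one solution $u_\eps\in C^{4,\beta}(\Ob)$ with $\|u_\eps-U\|_{2,\beta}\leq\delta$. It satisfies
\[
\|u_\eps-U\|_{2,\beta}\leq C\eps^{(\alpha-\beta)/2}.
\]
\end{theorem}

If $\Omega$ is uniformly convex and $f\in C^{0,\alpha}(\Ob)$ is positive, $0<\alpha<1$, then \eqref{ma} has a solution $U\in C^{2,\alpha}(\Ob)$ by Trudinger and Wang \cite{TW08}. The theorem applies to it, and $u_\eps$ is uniformly convex on $\Ob$ for small $\eps$. If $f$ is also smooth, then $U\in C^\infty(\Ob)$ by Caffarelli, Nirenberg and Spruck \cite{CNS84}.

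The other two conditions in \eqref{three} change the Hessian by an amount of order one near the boundary. Let $\cM u$ denote either $\Delta u$ or $D^2u\,\nu\cdot\nu$, and consider for a constant $b$
\begin{equation}\label{navier}
\left\{\begin{array}{cl}
-\eps\Delta^2u+\det D^2u=f&\text{in }\Omega,\\
u=g,\quad\cM u=b&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
On $\partial\Omega$ let $A$ be the restriction of the quadratic form $D^2U$ to the tangent space. Let $j_0=2.40\ldots$ be the first zero of the Bessel function $J_0$.

\begin{theorem}\label{thm.navier}
Let $U\in C^\infty(\Ob)$ solve \eqref{ma} with $D^2U>0$ on $\Ob$, and let $K\geq2$. There are $\eps_0,C>0$ and a Borel set $E\subset\,]0,\eps_0]\times[0,1]$ with
\begin{equation}\label{small}
|\{b:(\eps,b)\in E\}|\leq\eps^K\quad\text{for all }0<\eps\leq\eps_0,
\end{equation}
such that for $0<\eps\leq\eps_0$, $0\leq b\leq1$ and $(\eps,b)\notin E$ problem \eqref{navier} has a smooth solution $u$ with $\|u\|_2\leq C$ and
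\begin{equation}\label{rates}
\|u-U\|_{L^\infty}\leq C\eps,\qquad\|u-U\|_{W^{1,2}}\leq C\eps^{3/4},\qquad\|u-U\|_{W^{2,2}}\leq C\eps^{1/4}.
\end{equation}
For $b\leq\eps$ these three orders are exact. If
\begin{equation}\label{stable}
\cM U<j_0^2\,\lambda_{\min}(A)+\frac f{\det A}\quad\text{on }\partial\Omega,
\end{equation}
then one can take $E=\emptyset$.
\end{theorem}

In particular, for every small $\eps$ the problem is solvable with some $b=\eps+O(\eps^K)$, and under \eqref{stable} with $b=\eps$. Where $\nu$ is an eigenvector of $D^2U$, inequality \eqref{stable} is automatic for $\cM u=D^2u\,\nu\cdot\nu$, and for $\cM=\Delta$ it reads $\operatorname{tr}A<j_0^2\lambda_{\min}(A)$. Without \eqref{stable}, the exact value $b=\eps$ is still admissible for almost every choice of the unit in which $U$ is measured.

\begin{corollary}\label{cor}
Let $n\geq3$, and let $U$ and $K$ be as in Theorem \ref{thm.navier}. For almost every $\lambda>0$ there is a set $Z$ with $|Z\cap\,]0,r[|=O(r^K)$ as $r\to0$, such that the following holds for all small $\eps\notin Z$. Problem \eqref{navier} with data $\lambda^nf$, $\lambda g$ and $b=\eps$ has a solution satisfying \eqref{rates} with $\lambda U$ in place of $U$.
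\end{corollary}

The set $E$ comes from an instability of the boundary layer. In \cite{FN11} the Monge--Amp\`ere equation serves as the model case with a coercive linearization. From dimension three on, coercivity can fail even for the simplest data.

\begin{theorem}\label{thm.index}
Let $n\geq3$, $U=\frac12(|x|^2+39x_2^2-1)$, $\Omega=\{U<0\}$ and $\cM=\Delta$, so that $f=40$ and $g=0$. For small $\eps$ and $b\leq\eps$, let $u$ be a solution constructed in Theorem \ref{thm.navier}. Then the linearized form
\[
v\mapsto\int_\Omega\eps|\Delta v|^2+\cof D^2u\,\nabla v\cdot\nabla v
\]
is negative definite on a subspace of $W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ of dimension at least $c\,\eps^{(1-n)/2}$, with $c>0$ independent of $\eps$ and $b$.
\end{theorem}

Two questions are not settled here. We do not treat viscosity solutions which are not classical, or domains with corners. We also do not decide whether \eqref{navier} is solvable at the pairs $(\eps,b)\in E$.

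Our approach comes from the work of Eichmann and Sch\"atzle \cite{ES21} on positivity for the clamped plate under high tension. They estimate the solution of $\eps^2\Delta^2u-\Delta u=f$ through the second order equation for $\Delta u$ and blow it up at the boundary. They then show that the limit on the half space is an explicit exponential profile in one variable, and obtain their result from the sign of this profile.

We use this idea in two ways. Under the Neumann condition the exponential is excluded on the half space. A blow up therefore gives a Schauder estimate which is uniform in $\eps$, see \S\ref{sec.blow} and Appendix \ref{sec.half}. Under the other two conditions the exponential survives, and in \S\ref{sec.layer} we build approximate solutions on it. Its contribution to the linearized operator has a sign. This forces every eigenvalue near zero to increase with $b$ at a definite speed, so that resonant values of $b$ are rare, see \S\ref{sec.res}.

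Proving Schauder estimates by blow up is due to Simon \cite{Si97}. Uniform estimates for linear singular perturbations go back to Besjes \cite{Be75} and Frank \cite{Fr79}, among others. The expansion in \S\ref{sec.layer} is of Vishik--Lyusternik type \cite{VL57}. Combining very accurate approximate solutions with the removal of resonant parameters is the method of Malchiodi and Montenegro \cite{MM02}, \cite{MM04}. They move the eigenvalues by varying $\eps$, whereas we vary $b$.

\section{Preliminary estimates}\label{sec.prelim}

Throughout we put $h:=\sqrt\eps\leq1$. Constants do not depend on $h$ or $b$. We use the Schauder and $L^2$ theory of second order equations \cite[Chapters 6 and 8]{GT} freely.

We begin with the linear problem behind Theorem \ref{thm.neumann}. Let $Lv=a:D^2v+a_1\cdot\nabla v+a_0v$ be as in that theorem. Its coefficients belong to $C^{0,\beta}(\Ob)$. Consider
\begin{equation}\label{lin}
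-h^2\Delta^2v+Lv=\phi\ \text{ in }\Omega,\qquad v=0,\quad\partial_\nu\Delta v=\psi\ \text{ on }\partial\Omega,
\end{equation}
and measure the data by
\[
[\phi,\psi]_h:=\|\phi\|_{0,\beta}+h^{1-\beta}\|\psi\|_0+h^2\|\psi\|_{1,\beta}.
\]

\begin{proposition}\label{prop.high}
If $v\in C^{4,\beta}(\Ob)$ solves \eqref{lin}, then
\[
h^{1-\beta}\|v\|_3+h^{2-\beta}\|v\|_4+h^2\|v\|_{4,\beta}\leq C\big(\|v\|_{2,\beta}+[\phi,\psi]_h\big).
\]
\end{proposition}
\pf
The function $w=\Delta v$ solves $h^2\Delta w=Lv-\phi$ with $\partial_\nu w=\psi$. The Schauder estimates for the Dirichlet and Neumann problems give
\[
h^2\|v\|_{4,\beta}\leq Ch^2\|w\|_{2,\beta}\leq C\big(\|Lv-\phi\|_{0,\beta}+h^2\|\psi\|_{1,\beta}+h^2\|w\|_0\big).
\]
The other two terms follow by interpolation between $C^{2,\beta}$ and $C^{4,\beta}$.
\qed

The next two propositions are used for \eqref{navier}. Let $d$ be the distance to $\partial\Omega$, and fix $d_0>0$ such that $d$ and the nearest point projection $p$ are smooth on the collar $\{d\leq2d_0\}\subset\Ob$. There we put $\omega:=\nabla d$, and $\nabla_T$ denotes the part of the gradient orthogonal to $\omega$. For $U$ as in Theorem \ref{thm.navier}, let $A$ be the restriction of $D^2U$ to $\omega^\perp$, and put
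\[
T:=\cof D^2U,\qquad\gamma:=\sqrt{\det A},\qquad\Theta:=\gamma^2A^{-1}\text{ on }\omega^\perp,\quad\Theta\omega:=0.
\]

\begin{proposition}\label{prop.rank}
In the collar we have $T\omega\cdot\omega=\gamma^2$ and, for all $s\in\R$,
\begin{equation}\label{rank}
\det(D^2U+s\,\omega\otimes\omega)=f+s\gamma^2,\qquad\cof(D^2U+s\,\omega\otimes\omega)=T+s\Theta.
\end{equation}
Moreover $0\leq f\gamma^{-2}\Theta\leq T$.
\end{proposition}
\pf
In an orthonormal basis with last vector $\omega$, only the last diagonal entry depends on $s$. Expanding along the last row gives the identities. For $s>-f\gamma^{-2}$ the determinant in \eqref{rank} is positive, so by continuity the matrix and its cofactor matrix are positive definite. Now let $s\downarrow-f\gamma^{-2}$.
\qed

We put $X:=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$.

\begin{proposition}\label{prop.hardy}
For $v\in X$ we have
\[
j_0^2\int_{\{d<d_0\}}\gamma(p)^2e^{-\gamma(p)d/h}|\nabla_Tv|^2\leq h^2\int_\Omega|\Delta v|^2+Ch^2\|v\|_{W^{2,2}}\|v\|_{W^{1,2}}.
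\]
\end{proposition}
\pf
Let $O$ denote terms bounded by $C\|v\|_{W^{2,2}}\|v\|_{W^{1,2}}$. We may assume that $v$ is smooth. Multiplication by a cutoff with values in $[0,1]$ increases $\int|\Delta v|^2$ by at most $O$, so we may also assume that $v$ vanishes for $d\geq2d_0$.

The function $\varphi_0(t)=J_0(j_0e^{-t/2})$ is positive for $t>0$ and solves $-\varphi_0''=\frac14j_0^2e^{-t}\varphi_0$. Writing $\varphi$ as a multiple of $\varphi_0$, we get
\[
j_0^2\int_0^\infty e^{-t}\varphi^2\,dt\leq4\int_0^\infty(\varphi')^2\,dt\quad\text{for }\varphi\in W^{1,2}_0(]0,\infty[).
\]
Let $J$ be the Jacobian of the coordinates $(p,d)$. We apply this inequality on each normal segment to $\varphi=J^{1/2}|\nabla_Tv|$, with $t=\gamma(p)d/h$. It bounds the left side of the assertion by $h^2\big(4\int|\nabla_T\partial_dv|^2+O\big)$.

Let $\Delta_T$ be the Laplacian of the level sets of $d$. Then $\Delta v-\partial_d^2v-\Delta_Tv$ is of first order. We use $(x+y)^2\geq4xy$ and integrate by parts, first along the level sets and then in $d$:
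\[
\int|\Delta v|^2\geq4\int\partial_d^2v\,\Delta_Tv+O=4\int|\nabla_T\partial_dv|^2+O.
\]
There is no boundary term, because $\nabla_Tv=0$ on $\partial\Omega$.
\qed

\section{Blow up}\label{sec.blow}

Here we remove the term $\|v\|_{2,\beta}$ from the right side of Proposition \ref{prop.high}.

\begin{proposition}\label{prop.schauder}
For small $h$ and all $\phi\in C^{0,\beta}(\Ob)$, $\psi\in C^{1,\beta}(\partial\Omega)$, problem \eqref{lin} has a unique solution $v\in C^{4,\beta}(\Ob)$, and
\begin{equation}\label{schauder}
\|v\|_{2,\beta}\leq C[\phi,\psi]_h.
\end{equation}
\end{proposition}
\pf
With $\Delta$ in place of $L$, problem \eqref{lin} splits into a Neumann problem for $\Delta v$ and a Dirichlet problem for $v$, both uniquely solvable. So \eqref{lin} is a compact perturbation of an isomorphism, and it suffices to prove \eqref{schauder}.

If \eqref{schauder} fails, there are $h_k\to0$ and solutions $v_k$ with $\|v_k\|_{2,\beta}=1$ and $[\phi_k,\psi_k]_{h_k}\to0$. We pass to subsequences without comment. Proposition \ref{prop.high} gives
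\begin{equation}\label{high}
\|v_k\|_3\leq Ch_k^{\beta-1},\qquad\|v_k\|_4\leq Ch_k^{\beta-2},\qquad\|v_k\|_{4,\beta}\leq Ch_k^{-2}.
\end{equation}
In particular $h_k^2\Delta^2v_k\to0$ uniformly. Hence $v_k$ converges in $C^2(\Ob)$ to an element of the Dirichlet kernel of $L$, that is $\|v_k\|_2\to0$. So there are $x_k,x_k'\in\Ob$ with
\begin{equation}\label{pair}
|D^2v_k(x_k)-D^2v_k(x_k')|\geq\tfrac12r_k^\beta,\qquad r_k:=|x_k-x_k'|\to0.
\end{equation}
By the first bound in \eqref{high}, $\tau_k:=h_k/r_k$ is bounded, and we may assume $\tau_k\to\tau\geq0$.

If $d(x_k)/r_k\to\infty$, we put $z_k:=x_k$ and $D:=\R^n$. Otherwise we may assume that $d(x_k)/r_k$ is bounded, and we put $z_k:=p(x_k)$ and $D:=\R^n_+$. In both cases $z_k\to z\in\Ob$, and after a rotation $\Omega_k:=r_k^{-1}(\Omega-z_k)$ converges to $D$. We extend $v_k$ to $\R^n$ by an operator which is bounded in $C^{2,\beta}$ and in $C^{4,\beta}$. Let $q_k$ be the second order Taylor polynomial of $v_k$ at $z_k$, and put
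\[
V_k(y):=r_k^{-2-\beta}(v_k-q_k)(z_k+r_ky).
\]
The H\"older seminorms $[D^2V_k]_\beta$ are bounded, so $V_k\to V$ in $C^2_{loc}(\R^n)$ with $[D^2V]_\beta<\infty$. If $\tau>0$, then $[D^4V_k]_\beta\leq C\tau_k^{-2}$ is bounded too, so $V\in C^{4,\beta}_{loc}$ and the convergence holds in $C^4_{loc}$. By \eqref{pair}, $D^2V$ is not constant on $\overline D$.

On $\overline{\Omega_k}$ we have
\[
\tau_k^2\Delta^2V_k(y)=r_k^{-\beta}(Lv_k-\phi_k)(z_k+r_ky),\qquad|\tau_k^2\Delta^2V_k|\leq C\tau_k^\beta,
\]
the second relation by \eqref{high}. Subtracting the value $c_k:=\tau_k^2\Delta^2V_k(0)$, we get
\[
\big|\tau_k^2\Delta^2V_k(y)-a(z_k):D^2V_k(y)-c_k\big|\leq C\big(\|v_k\|_2+\|\phi_k\|_{0,\beta}\big)|y|^\beta\to0.
\]
Therefore $\tau^2\Delta^2V-a(z):D^2V$ is constant in $D$, where the first term is absent if $\tau=0$.

Now let $D=\R^n_+$. On $\partial\Omega$ we have $q_k=q_k-v_k=O(|x-z_k|^{2+\beta})$. So the restriction of $q_k$ to $\partial\Omega$ has vanishing derivatives up to order two at $z_k$. This restriction is bounded in $C^3$, hence $|q_k|\leq C|x-z_k|^3$ on $\partial\Omega$ and $|V_k|\leq Cr_k^{1-\beta}|y|^3$ on $\partial\Omega_k$. Thus $V=0$ on $\partial D$. If $\tau>0$, then also
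\[
|\partial_\nu\Delta V_k|\leq\tau_k^{\beta-1}h_k^{1-\beta}\|\psi_k\|_0\to0\quad\text{on }\partial\Omega_k,
\]
and $\partial_n\Delta V=0$ on $\partial D$.

By Theorem \ref{thm.half}, $D^2V$ is constant on $\overline D$. This is a contradiction.
\qed

{\bf Proof of Theorem \ref{thm.neumann}:}
We extend $U$ to $C^{2,\alpha}(\R^n)$ and let $U_h$ be its mollification at scale $h$. Then
\[
\|U_h-U\|_{2,\beta}+h^{1-\beta}\|U_h\|_3+h^2\|U_h\|_{4,\beta}\leq Ch^{\alpha-\beta}.
\]
Let $\bar U$ solve $\Delta\bar U=\Delta U_h$ in $\Omega$ with $\bar U=g$ on $\partial\Omega$. It is smooth, and $z_h:=\bar U-U$ satisfies $\|z_h\|_{2,\beta}\leq Ch^{\alpha-\beta}$.

Write the value of $F$ at $U+v$ as $f+Lv+G(v)$. Then $G(0)=0$, and for $v,\tilde v$ small in $C^{2,\beta}$
\[
\|G(v)-G(\tilde v)\|_{0,\beta}\leq C\big(\|v\|_{2,\beta}+\|\tilde v\|_{2,\beta}\big)\|v-\tilde v\|_{2,\beta}.
\]
The function $u=\bar U+v$ solves our problem if and only if $v$ solves \eqref{lin} with
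\[
\phi=h^2\Delta^2U_h-Lz_h-G(z_h+v),\qquad\psi=h^2-\partial_\nu\Delta U_h.
\]
By Proposition \ref{prop.schauder} this is a fixed point equation for $v\in C^{2,\beta}(\Ob)$. For small fixed $\delta$ and small $h$, the map has Lipschitz constant at most $\frac12$ on $\{\|v\|_{2,\beta}\leq2\delta\}$. It sends $0$ to a function of norm at most $Ch^{\alpha-\beta}$. So it has exactly one fixed point in this ball, and the fixed point has norm at most $2Ch^{\alpha-\beta}$. Finally, every solution with $\|u-U\|_{2,\beta}\leq\delta$ gives a fixed point in the ball.
\qed

\section{The layer at the boundary}\label{sec.layer}

From now on $U$ is as in Theorem \ref{thm.navier}, $0\leq b\leq1$, and $L=T:D^2$. In the collar we extend $\cM$ as $\Delta$ or as $D^2(\cdot)\,\omega\cdot\omega$, and put $W:=\cM U>0$. We fix a smooth cutoff $0\leq\chi\leq1$ which equals $1$ near $\partial\Omega$ and vanishes for $d\geq d_0$.

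We first identify the profile. Freeze $D^2U$ at a boundary point and add a function $\Phi(t)$ of the rescaled distance $t=d/h$. By \eqref{rank} the equation becomes $\Phi''''=\gamma^2\Phi''$, and the second boundary condition becomes $\Phi''(0)=b-W$. Accordingly we put
\[
\Phi_0:=\chi\,\frac{b-W}{\gamma^2}\,e^{-\gamma d/h},\qquad\sigma:=\gamma^2\Phi_0,
\]
and let $U_1$ solve
\[
LU_1=\Delta^2U\ \text{ in }\Omega,\qquad U_1=\frac{W-b}{\gamma^2}\ \text{ on }\partial\Omega.
\]

To keep track of errors, let $\cS$ be the set of smooth functions of $(x,h,b)\in\Ob\times[0,1]^2$. Let $\cL$ be the set of functions $\Phi(x,d(x)/h,h,b)$ with the following properties: $\Phi$ is smooth on $\Ob\times[0,\infty[\,\times[0,1]^2$, it vanishes for $d(x)\geq d_0$, and each of its derivatives decays exponentially in the second variable $t$, uniformly in the others. We use the same symbols for matrices with such entries.

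The set $\cA:=\cS+\cL$ is an algebra, $\cL$ is an ideal in it, and $\cA$ is preserved by $h\nabla$ and by $\partial_b$. So elements of $\cA$ have $C^j$ norm at most $C_jh^{-j}$. On $\partial\Omega$ they agree with elements of $\cS$. For $\Phi\in\cL$ the chain rule gives
\begin{equation}\label{chain}
h^2D^2\Phi\in\Phi_{tt}\,\omega\otimes\omega+h\cL,\qquad h^4\Delta^2\Phi\in\Phi_{tttt}+h\cL.
\end{equation}
We write $\cR(u):=-h^2\Delta^2u+\det D^2u-f$.

\begin{proposition}\label{prop.approx}
For every integer $m\geq3$ there is
\begin{equation}\label{ustar}
u_*\in U+h^2(U_1+\Phi_0)+h^3\cA
\end{equation}
with $\cR(u_*)\in h^m\cA$, and with $u_*=g$ and $\cM u_*=b$ on $\partial\Omega$.
\end{proposition}
\pf
For each $m\geq1$ we construct $u\in U+h^2\Phi_0+h^2\cS+h^3\cL$ with
\begin{equation}\label{induct}
\cR(u)\in h^{m+1}\cS+h^m\cL,\qquad u-g\in h^{m+1}\cS,\quad\cM u-b\in h^m\cS\ \text{ on }\partial\Omega.
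\end{equation}
By \eqref{chain} and \eqref{rank}, every $u$ of this form satisfies $D^2u\in\cA$ and
\begin{equation}\label{cofu}
\cof D^2u\in T+\sigma\Theta+h^2\cS+h\cL.
\end{equation}

For $m=1$ we take $u=U+h^2\Phi_0$. Then
\[
\det D^2u\in f+\gamma^2\sigma+h\cL,\qquad h^2\Delta^2u\in h^2\Delta^2U+\gamma^2\sigma+h\cL.
\]
On $\partial\Omega$ we have $u-g=h^2\Phi_0$ and $\cM u\in W+\sigma+h\cS=b+h\cS$. This gives \eqref{induct}.

Now assume \eqref{induct} for some $m$. We correct first the interior part and then the layer. Write $\cR(u)\in h^{m+1}r_0+h^m\cL$, and $u-g=h^{m+1}s_0$ on $\partial\Omega$, with $r_0,s_0\in\cS$. Let $\varphi\in\cS$ solve $L\varphi=-r_0$ in $\Omega$ with $\varphi=-s_0$ on $\partial\Omega$, and put $\tilde u:=u+h^{m+1}\varphi$. By \eqref{cofu},
\[
\cR(\tilde u)-\cR(u)\in h^{m+1}L\varphi+h^{m+2}\cS+h^{m+1}\cL.
\]
Hence $\cR(\tilde u)\in h^{m+2}\cS+h^mr_1$ with $r_1\in\cL$. On $\partial\Omega$ we have $\tilde u=g$ and $\cM\tilde u-b=h^ms_1$ with $s_1\in\cS$.

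Next, with $(x,h,b)$ as parameters, we put
\[
Y(t):=-\chi s_1e^{-\gamma t}-\int_0^\infty\frac{e^{-\gamma|t-s|}-e^{-\gamma(t+s)}}{2\gamma}\,r_1(s)\,ds,\qquad\Phi(t):=\int_t^\infty(s-t)Y(s)\,ds.
\]
Then $\Phi\in\cL$, $-\Phi_{tttt}+\gamma^2\Phi_{tt}=-r_1$ and $\Phi_{tt}(0)=-\chi s_1$. Since $\Theta\omega=0$, \eqref{cofu} shows that $\cof D^2\tilde u\,\omega\cdot\omega$ equals $\gamma^2$ up to $h\cA$. With \eqref{chain} and $2m\geq m+1$ we get
\[
\cR(\tilde u+h^{m+2}\Phi)-\cR(\tilde u)\in h^m(-\Phi_{tttt}+\gamma^2\Phi_{tt})+h^{m+1}\cL.
\]
On $\partial\Omega$ the new term lies in $h^{m+2}\cS$, and it changes $\cM\tilde u$ by $-h^ms_1$ up to $h^{m+1}\cS$. So $\tilde u+h^{m+2}\Phi$ satisfies \eqref{induct} for $m+1$.

In the first step we may take $r_0=-\Delta^2U$, so that $\varphi=U_1$. All later corrections lie in $h^3\cA$. Finally let $m\geq3$, and write $u-g=h^ms$ and $\cM u-b=h^ms'$ on $\partial\Omega$ with $s,s'\in\cS$. Then
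\[
u_*:=u-h^m\big(s+\tfrac12\chi d^2(s'-\cM s)\big)
\]
has all the required properties.
\qed

\section{Resonances}\label{sec.res}

We fix $m\geq3$, to be chosen below, and linearize at the function $u_*$ of Proposition \ref{prop.approx}. Constants, and the meaning of ``$h$ small'', may depend on $m$. By \eqref{cofu} the matrix $T_*:=\cof D^2u_*$ satisfies
\begin{equation}\label{Tstar}
T_*\in T-(W-b)P+h\cA,\qquad P:=\chi e^{-\gamma d/h}\Theta\geq0.
\end{equation}
Its rows are divergence free.

For smooth $v\in X$ we have $\cM v=\Delta v-H\partial_\nu v$ on $\partial\Omega$. Here $H=0$ if $\cM=\Delta$, and $H$ is the sum of the principal curvatures in the other case. So the problem
\begin{equation}\label{lin2}
h^2\Delta^2v-T_*:D^2v=\phi\ \text{ in }\Omega,\qquad v=\cM v=0\ \text{ on }\partial\Omega
\end{equation}
belongs to the quadratic form
\[
Q_b(v):=\int_\Omega\big(h^2|\Delta v|^2+T_*\nabla v\cdot\nabla v\big)-h^2\int_{\partial\Omega}H(\partial_\nu v)^2
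\]
on $X$. We compare $Q_b$ with
\[
N(v):=\int_\Omega\big(h^2|\Delta v|^2+T\nabla v\cdot\nabla v\big),\qquad I(v):=\int_\Omega P\nabla v\cdot\nabla v.
\]
The trace inequality and the $W^{2,2}$ estimate give
\[
h^2\int_{\partial\Omega}(\partial_\nu v)^2\leq Ch^2\|v\|_{W^{2,2}}\|v\|_{W^{1,2}}\leq ChN(v).
\]
Together with \eqref{Tstar} this yields, uniformly in $v$ and $b$,
\begin{align}
Q_b(v)&=N(v)-\int_\Omega(W-b)P\nabla v\cdot\nabla v+O(h)N(v),\label{Q}\\
\partial_bQ_b(v)&=I(v)+O(h)N(v).\label{dQ}
\end{align}
With respect to the scalar product $N$, the form $Q_b$ is the identity plus a compact self-adjoint operator. Its spectrum below $1$ therefore consists of those min-max values
\[
\mu_j(h,b):=\inf_{\dim Y=j}\ \max_{v\in Y\setminus\{0\}}\frac{Q_b(v)}{N(v)},\qquad j\geq1,
\]
which are less than $1$. Each $\mu_j$ is continuous for $h>0$.

The next proposition is the point where the sign of the layer is used.

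\begin{proposition}\label{prop.mono}
There are $c,C>0$ such that the following holds for small $h$. If $\mu_j(h,b')\leq\frac12$, then $j\leq Ch^{-n}$ and
\[
\mu_j(h,b)\leq\mu_j(h,b')-c(b'-b)\quad\text{for }0\leq b\leq b'.
\]
\end{proposition}
\pf
Let $Y$ be spanned by the first $j$ eigenfunctions for $b'$. For $v\in Y$ we have $Q_{b'}(v)\leq\frac12N(v)$. As $P\geq0$, \eqref{Q} gives for small $h$
\begin{equation}\label{conc}
N(v)\leq CI(v)\quad\text{on }Y.
\end{equation}
By \eqref{dQ} we conclude that $Q_{b'}(v)-Q_b(v)\geq c(b'-b)N(v)$ on $Y$. The inequality for $\mu_j$ follows from the min-max formula.

From \eqref{conc} we also get $h\|\Delta v\|_{L^2}\leq C\|\nabla v\|_{L^2}$ on $Y$. Since $\|\nabla v\|_{L^2}^2\leq\|v\|_{L^2}\|\Delta v\|_{L^2}$, this gives $\|\nabla v\|_{L^2}\leq Ch^{-1}\|v\|_{L^2}$ on $Y$. So the $j$-th Dirichlet eigenvalue of $-\Delta$ in $\Omega$ is at most $Ch^{-2}$, and Weyl's law gives $j\leq Ch^{-n}$.
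\qed

{\bf Proof of Theorem \ref{thm.navier}:}
We may assume that $K$ is an integer. We put
\[
\kappa:=2K+n+1,\qquad q:=\kappa+1+(n+2)^2,\qquad m:=2q+2n+2,
\]
and define, for $\eps=h^2\leq\eps_0$,
\[
E:=\{(\eps,b):|\mu_j(h,b)|<h^\kappa\text{ for some }j\}.
\]
This set is relatively open. We choose $\eps_0$ small in the course of four claims.

{\bf Claim 1:} \eqref{small} holds.

\pf
By Proposition \ref{prop.mono}, for each $j$ the set $\{b:|\mu_j(h,b)|<h^\kappa\}$ has diameter at most $2h^\kappa/c$. It is empty for $j>Ch^{-n}$. So the union has measure at most $Ch^{\kappa-n}=Ch^{2K+1}\leq\eps^K$.
\pqed

{\bf Claim 2:} If \eqref{stable} holds, then $E=\emptyset$.

\pf
By compactness of $\partial\Omega$ there is $0<\vartheta<1$ such that in the collar
\[
W\leq\vartheta\big(j_0^2\lambda_{\min}(A)+f\gamma^{-2}\big)+Cd.
\]
We have $\lambda_{\min}(A)\,\Theta\nabla v\cdot\nabla v\leq\gamma^2|\nabla_Tv|^2$, and $f\gamma^{-2}\Theta\leq T$ by Proposition \ref{prop.rank}. Moreover $de^{-\gamma d/h}\leq Ch$, and replacing $\gamma$ by $\gamma(p)$ changes $\gamma^2e^{-\gamma d/h}$ by at most $Ch$. Thus on $\{d<d_0\}$
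\[
WP\nabla v\cdot\nabla v\leq\vartheta j_0^2\gamma(p)^2e^{-\gamma(p)d/h}|\nabla_Tv|^2+\vartheta T\nabla v\cdot\nabla v+Ch|\nabla v|^2.
\]
Proposition \ref{prop.hardy} now gives $\int WP\nabla v\cdot\nabla v\leq(\vartheta+Ch)N(v)$. By \eqref{Q} and $b\geq0$ we get $\mu_1\geq1-\vartheta-Ch>h^\kappa$.
\pqed

{\bf Claim 3:} If $(\eps,b)\notin E$, then for $\phi\in W^{n,2}(\Omega)$ problem \eqref{lin2} has a unique solution, and
\[
\|v\|_{W^{n+4,2}}\leq Ch^{-q}\|\phi\|_{W^{n,2}}.
\]

\pf
The spectrum of $Q_b$ avoids $]-h^\kappa,h^\kappa[$. So there is a unique weak solution $v\in X$, and $N(v)^{1/2}\leq Ch^{-\kappa}\|\phi\|_{L^2}$. In particular $\|v\|_{W^{2,2}}\leq Ch^{-\kappa-1}\|\phi\|_{L^2}$.

Let $w\in W^{1,2}(\Omega)$ solve $h^2\Delta w=\phi+T_*:D^2v$ with $w=H\partial_\nu v$ on $\partial\Omega$. The weak formulation gives $\int(w-\Delta v)\Delta\eta=0$ for all $\eta\in X$, hence $w=\Delta v$. We apply the regularity theory of the Dirichlet problem to $w$ and then to $v$. For $2\leq j\leq n+3$ and $i=\max(j-3,0)$ this gives
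\[
\|v\|_{W^{j+1,2}}\leq C\big(h^{-2}\|\phi+T_*:D^2v\|_{W^{i,2}}+\|v\|_{W^{j,2}}\big)\leq Ch^{-n-2}\big(\|\phi\|_{W^{n,2}}+\|v\|_{W^{j,2}}\big),
\]
where we used $T_*\in\cA$. These $n+2$ steps prove the claim.
\pqed

{\bf Claim 4:} If $(\eps,b)\notin E$, then \eqref{navier} has a smooth solution $u$ with
\begin{equation}\label{expansion}
\|u-U-\eps(U_1+\Phi_0)\|_j\leq Ch^{3-j}\quad\text{for }j=0,1,2.
\end{equation}

\pf
The function $u=u_*+v$ solves \eqref{navier} if $v$ solves \eqref{lin2} with $\phi=\cR(u_*)+G(v)$, where
\[
G(v):=\det(D^2u_*+D^2v)-\det D^2u_*-T_*:D^2v.
\]
This is a polynomial in $D^2v$ without constant or linear terms, and its coefficients lie in $\cA$. As $W^{n,2}(\Omega)$ is an algebra, we get on the ball $\|v\|_{W^{n+4,2}}\leq\rho:=h^{q+n+1}$
\[
\|G(v)-G(\tilde v)\|_{W^{n,2}}\leq Ch^{-n}\rho\,\|v-\tilde v\|_{W^{n+4,2}}.
\]
Also $\|\cR(u_*)\|_{W^{n,2}}\leq Ch^{m-n}$. By Claim 3 the resulting fixed point map has Lipschitz constant at most $Ch$, and it sends $0$ to a function of norm at most $Ch^{m-n-q}=Ch\rho$. For small $h$ it therefore has a fixed point $v$ in the ball. This $v$ is smooth by elliptic regularity, and $\|v\|_2\leq C\rho\leq Ch^3$. Now \eqref{expansion} follows from \eqref{ustar}.
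\pqed

It remains to read off the rates. The function $U_1$ is bounded in $C^2$, and $|D^j(\eps\Phi_0)|\leq Ch^{2-j}e^{-cd/h}$. So \eqref{expansion} gives $\|u\|_2\leq C$ and \eqref{rates}.

If $b\leq\eps$, then $W-b\geq c>0$ on $\partial\Omega$. In this case $\|\nabla(\eps\Phi_0)\|_{L^2}\geq ch^{3/2}$ and $\|D^2(\eps\Phi_0)\|_{L^2}\geq ch^{1/2}$, while the other terms in \eqref{expansion} contribute $O(h^2)$ and $O(h)$ respectively. Also $U_1\geq c$ on a fixed neighbourhood of $\partial\Omega$, and $\|\Phi_0\|_{L^2}\to0$. Hence even $\|u-U\|_{L^2}\geq c\eps$. This shows that the three orders are exact.
\qed

{\bf Proof of Corollary \ref{cor}:}
We apply Theorem \ref{thm.navier} with $K+1$ in place of $K$, and put $Z_s:=\{\eps:(\eps,s\eps)\in E\}$ for $s>0$. For fixed $\eps$, the set of $s$ with $\eps\in Z_s$ has measure at most $\eps^K$. By Fubini's theorem
\[
\int_0^\infty\int_{Z_s}\eps^{-K}\,d\eps\,ds\leq\eps_0.
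\]
So for almost every $s$ the inner integral is finite, and then $|Z_s\cap\,]0,r[|=O(r^K)$.

If $u$ solves \eqref{navier} with $b=\lambda^{n-2}\eps$, then $\lambda u$ solves the problem with data $\lambda^nf$ and $\lambda g$, in which both the small parameter and the boundary constant equal $\lambda^{n-1}\eps$. Since $n\geq3$, the number $s=\lambda^{n-2}$ is admissible for almost every $\lambda$, and we take $Z=\lambda^{n-1}Z_s$.
\qed

{\bf Proof of Theorem \ref{thm.index}:}
By \eqref{expansion}, \eqref{rank} and $b\leq h^2$ we have $\cof D^2u=T-WP+O(h)$. At the boundary point $e_n$,
\[
\gamma^2=T_{11}=T_{nn}=\Theta_{11}=40,\qquad W=n+39\geq42,
\]
and $T$ and $\Theta$ are diagonal. Blowing up at this point leads to the form
\[
Q_\infty(v):=\int_{\R^n_+}|\Delta v|^2+(T-We^{-\gamma t}\Theta)\nabla v\cdot\nabla v,\qquad t=y_n,
\]
with these constant values. Take $v=\varphi(\gamma t)\cos(\gamma y_1)$ with $\varphi(s)=se^{-s}$. If we integrate the integrand in $t$ and average in $y_1$, we obtain
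\[
\frac{\gamma^3}2\int_0^\infty\big((\varphi''-\varphi)^2+(\varphi')^2+\varphi^2-We^{-s}\varphi^2\big)\,ds=\frac{\gamma^3}2\Big(2+\frac14+\frac14-\frac{2W}{27}\Big)<0.
\]
Let $\zeta\in C^\infty_0(\R^n)$ with $\zeta(0)=1$. For large $R$ the function $v_0:=\zeta(\cdot/R)\,v$ then satisfies $Q_\infty(v_0)<0$. It has compact support and vanishes for $t=0$.

Near $e_n$ we use the chart $\Psi(x)=(p_1(x),\ldots,p_{n-1}(x),d(x))$. For $z\in\partial\Omega$ near $e_n$ we put $v_z:=v_0\big((\Psi-\Psi(z))/h\big)\in X$. The value of the linearized form at $v_z$, multiplied by $h^{2-n}$, tends to $Q_\infty(v_0)$ as $h\to0$ and $z\to e_n$. So it is negative for small $h$ and all $z$ in a fixed neighbourhood of $e_n$ in $\partial\Omega$. The support of $v_z$ has diameter at most $Ch$, so we can select $ch^{1-n}$ such functions with disjoint supports. Their span is the required subspace.
\qed

{\bf Remark:}
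The same test functions show that, in this example, each $\mu_j(h,h^2)$ is negative for small $h$. For fixed small $h$, on the other hand, $\mu_j(h,h^2)>\frac12$ when $j$ is large. By continuity, $Q_{h^2}$ has a kernel along a sequence $h\to0$. Hence our set $E$ does meet the line $b=\eps$.

\appendix
\section{Solutions on the half space}\label{sec.half}

In this appendix we classify the limits which occur in \S\ref{sec.blow}.

\begin{theorem}\label{thm.half}
Let $a$ be a positive definite symmetric matrix, $\tau\geq0$, $c\in\R$, $0<\beta<1$, and $D=\R^n$ or $D=\R^n_+$. Let $V\in C^2(\overline D)$ with $[D^2V]_\beta<\infty$, and $V\in C^{4,\beta}_{loc}(\overline D)$ if $\tau>0$. Assume that
\[
\tau^2\Delta^2V-a:D^2V=c\ \text{ in }D.
\]
If $D=\R^n_+$, assume also that $V=0$ on $\partial D$ and, if $\tau>0$, that $\partial_n\Delta V=0$ on $\partial D$. Then $V$ is a polynomial of degree at most two.
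\end{theorem}

As in \cite[Appendix A]{ES21}, we iterate an energy inequality along tangential derivatives and so reduce the problem to one variable. Our boundary conditions require a different test function, namely the Laplacian, as in Ladyzhenskaya's second order energy inequality. We begin with one variable.

\begin{lemma}\label{lem.ode}
Let $Z\in C^\infty([0,\infty[)$ have polynomial growth and solve $\tau^2Z''''-a_{nn}Z''=c$, with $Z'''(0)=0$ if $\tau>0$. Then $Z''=-c/a_{nn}$.
\end{lemma}
\pf
This is clear for $\tau=0$. Otherwise $Z''+c/a_{nn}$ is a linear combination of $\exp(\pm\sqrt{a_{nn}}\,t/\tau)$. The growth condition excludes the increasing exponential, and $Z'''(0)=0$ excludes the decreasing one.
\qed

We write $D_R:=D\cap B_R(0)$.

\begin{lemma}\label{lem.energy}
Let $Z\in C^\infty(\overline D)$ satisfy the equation and the boundary conditions of Theorem \ref{thm.half} with $c=0$. Then for $R\geq1$
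\[
\int_{D_R}|D^2Z|^2\leq\frac CR\int_{D_{2R}}\big(|D^2Z|^2+|\nabla Z|^2+Z^2\big).
\]
\end{lemma}
\pf
Let $\eta\in C^\infty_0(B_{2R}(0))$ with $0\leq\eta\leq1$, $\eta=1$ on $B_R(0)$ and $|\nabla\eta|+|D^2\eta|\leq C/R$. Put $w:=\Delta Z$. The equation and the Neumann condition give
\begin{equation}\label{test}
\int_D\eta^2w\,(a:D^2Z)=\tau^2\int_D\eta^2w\Delta w\leq\tau^2\int_D|\nabla\eta|^2w^2.
\end{equation}
For $Y:=\eta Z$ we have, summing over repeated indices,
\[
\Delta Y\,(a:D^2Y)-a_{ij}Y_{ik}Y_{jk}=\partial_i(a_{ij}Y_j\Delta Y)-\partial_k(a_{ij}Y_jY_{ik}).
\]
Since $Y=0$ on $\partial\R^n_+$, the $n$-th component of the vector field on the right equals $-\frac12\sum_{i<n}a_{in}\partial_i(Y_n^2)$ there. This integrates to zero over $\partial\R^n_+$. Hence in both cases
\[
\lambda_{\min}(a)\int_D|D^2Y|^2\leq\int_D\Delta Y\,(a:D^2Y).
\]
As $|D^2Y-\eta D^2Z|\leq CR^{-1}(|\nabla Z|+|Z|)$, the lemma follows from \eqref{test}.
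\qed

{\bf Proof of Theorem \ref{thm.half}:}
We apply local Schauder estimates repeatedly on unit balls. For $\tau>0$ we alternate between the Neumann problem for $\Delta V$ and the Dirichlet problem for $V$. It follows that $V$ is smooth and $|D^kV(y)|\leq C_k(1+|y|)^3$ for all $k$.

Call $y_1,\ldots,y_{n-1}$ tangential if $D=\R^n_+$, and all variables tangential if $D=\R^n$. Let $S_k(R)$ be the sum of $\int_{D_R}|D^2Z|^2$ over all tangential derivatives $Z$ of $V$ of order $k$. For $k\geq2$, Lemma \ref{lem.energy} gives
\[
S_k(R)\leq\frac{C_k}R\big(S_k+S_{k-1}+S_{k-2}\big)(2R).
\]
Applying this $l$ times, we get
\[
S_{2l}(R)\leq\frac{C_l}{R^l}\sum_{k=0}^{2l}S_k(2^lR)\leq C_lR^{n+6-l}.
\]
We take $l=n+7$ and let $R\to\infty$. As $S_{2l}$ is nondecreasing, it vanishes identically. So $V$ is a polynomial in the tangential variables. If $D=\R^n$, the growth of $V$ finishes the proof.

Let $D=\R^n_+$, write $y=(y',t)$, and let $i,j<n$. The function $\partial_{ij}V$ vanishes on $\partial D$, hence $|\partial_{ij}V|\leq Ct^\beta$. Being a polynomial in $y'$, it depends on $t$ only. By Lemma \ref{lem.ode} it is affine in $t$, and so it vanishes.

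Consequently $\partial_iV$ depends on $t$ only, and Lemma \ref{lem.ode} gives $\partial_iV=c_it$. Finally $V-t\sum_{i<n}c_iy_i$ depends on $t$ only and satisfies the assumptions of Lemma \ref{lem.ode} with another constant. It is therefore a polynomial of degree at most two.
\qed

\end{document}
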